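\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{keythm}{Theorem}
\renewcommand{\thekeythm}{\Alph{keythm}}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\renewcommand\P{\mathbb P}
\newcommand\K{\mathbb K}
\newcommand\cA{\mathcal A}
\newcommand\cE{\mathcal E}
\newcommand\cM{\mathcal M}
\newcommand\cO{\mathcal O}
\newcommand\cY{\mathcal Y}
\newcommand\I{\mathcal I}
\newcommand\into{\hookrightarrow}
\newcommand\To{\longrightarrow}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Alt{Alt}
\DeclareMathOperator\Sym{Sym}
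\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Bl{Bl}
\DeclareMathOperator\Tot{Tot}
\DeclareMathOperator\ch{ch}
\DeclareMathOperator\td{td}

\title{K3 surfaces and Fano $(g-1)$-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}\noindent
Every complex K3 surface of Picard rank one has its derived category embedded in that of a smooth Fano variety. Aravena proved this when the genus $g$ is not $3$ modulo $4$. We settle the remaining genera by constructing a new Fano variety of dimension $g-1$, which also hosts the Hilbert schemes of fewer than $g/4$ points on the surface.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a complex K3 surface with
\[
\Pic S=\Z L,\qquad L\text{ ample},\qquad L^2=2g-2,
\]
and suppose that $g\ge7$ and $g\equiv3\pmod 4$. Projection from a general point $x\in S\subset\P^g$ gives an embedding
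\begin{equation}\label{proj}
\Bl_xS\ \subset\ \P^{g-1}=\P\big(H^0(L\otimes\I_x)^\vee\big).
\end{equation}
Let $Y_1$ be the blow up of $\P^{g-1}$ along this surface, with hyperplane class $H$ and exceptional divisor $\Gamma$. Its derived category contains $D^b(S)$. However
\begin{equation}\label{antican}
-K_{Y_1}=gH-(g-4)\Gamma
\end{equation}
has degree $8-g$ on secant lines, so $Y_1$ is not Fano once $g>7$. We show that this can be repaired by a sequence of flips, none of which creates singularities.

\begin{keythm}\label{A}
There is a smooth Fano variety $Y$, isomorphic to $Y_1$ in codimension one, with full and faithful embeddings
\[
D^b\big(S^{[k]}\big)\into D^b(Y),\qquad 1\le k\le\tfrac{g-3}4 .
\]
\end{keythm}

Here $S^{[k]}$ is the Hilbert scheme of $k$ points, so the case $k=1$ embeds $D^b(S)$. The variety $Y$ is a moduli space of complexes on $S$, described in Theorem \ref{main}.

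A smooth projective variety is a \emph{Fano visitor} if its derived category embeds in that of a smooth Fano variety, called a \emph{host}. Bondal asked whether every smooth projective variety is one. Segal and Thomas \cite{ST} found a host for the general quintic threefold by comparing the two sides of a GIT wall. Hosts are also known for complete intersections \cite{KKLL} and for curves \cite{FK,Na}. K3 surfaces are a natural next test. Their moduli spaces are of general type in large genus \cite{GHS}, so their hosts cannot come from a linear system of equations, as those of \cite{KKLL,ST} do.

Aravena \cite[Theorem A]{Ar} proved that a K3 surface of Picard rank one and genus $g\ge4$ is a Fano visitor if $g\not\equiv3\pmod4$. For $g\equiv3\pmod4$ his construction gives only a weak Fano variety. Theorem \ref{A} supplies the missing genera.

\begin{keythm}\label{B}
Every complex projective K3 surface of Picard rank one is a Fano visitor. For every $g\ge2$, so is each member of a dense Zariski open subset of the moduli space of primitively polarised K3 surfaces of genus $g$.
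\end{keythm}

We do not answer Bondal's question in general, nor for all K3 surfaces of higher Picard rank; see Remark \ref{limits}.

The strategy of flipping a blow up of projective space goes back to Thaddeus \cite{Th} for curves. Arcara--Bertram \cite{AB} and Martinez \cite{Ma} transferred it to surfaces using Bridgeland stability. Aravena applies it to $\Bl_S\P^g$, whose flips were realised by Flapan, Macr\`i, O'Grady and Sacc\`a \cite{FMOS} as spaces of self-dual stable complexes. These spaces are smooth because they are fixed loci of involutions. When $g\equiv3\pmod4$ their anticanonical class lies exactly on a flopping wall, so none of them is Fano.

We follow the same outline, but use complexes $E$ which are self-dual only away from the point $x$. That is, we ask for an alternating form
\begin{equation}\label{defect}
E\To E^\vee\otimes L[1]\qquad\text{with cone }\cO_x^{\oplus2}.
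\end{equation}
In a suitable coordinate on the space of stability conditions, the walls now occur at fractions with odd denominator, while the anticanonical class sits at $1/4$. The price is that there is no longer an involution to guarantee smoothness, and the existence of the form is a non-transverse condition on $E$. The main new ingredient is the tangent space estimate of Section \ref{forms}, which proves smoothness and measures the failure of transversality at the same time.

\section{Moduli spaces and statement of theorem}\label{setup}

Until the proof of Theorem \ref{B} we keep the assumptions of the Introduction. Write $g=2h+1$, so that $h\ge3$ is odd and $L^2=4h$. Duals and tensor operations are derived unless we say otherwise. The \emph{class} of $F\in D^b(S)$ is the triple $(r,m,s)$ defined by
\[
\ch(F)\sqrt{\td_S}\,e^{-L/2}=\big(r,\tfrac m2L,s\big).
\]
Since $h$ is odd, $r$, $m$ and $2s$ are integers with
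\begin{equation}\label{parity}
r\equiv m\equiv2s\pmod2 .
\end{equation}
Riemann--Roch reads $\chi(F,F')=rs'+r's-hmm'$. If $\xi\subset S$ has length $k$ then $L\otimes\I_\xi$ has class $(1,1,\frac h2+1-k)$. The duality
\[
DF:=F^\vee\otimes L[1]
\]
acts on classes by $(r,m,s)\mapsto(-r,m,-s)$.

Let $\cA$ be the tilt of $\operatorname{Coh}S$ at the slope of $L/2$. For $t>0$ put
\[
Z_t(r,m,s)=(tr-s)+im .
\]
Up to rescaling the imaginary part this is Bridgeland's central charge for $\beta=L/2$ and $\omega^2=2t$. By \eqref{parity} no spherical class has $m=0$, so $(\cA,Z_t)$ is a stability condition for every $t>0$ \cite{Br}. Call an object of $\cA$ \emph{pure} if it has no nonzero subobject with $m=0$. We use three standard facts.

\begin{enumerate}
\item[(a)] If $0\ne F\in\cA$ has $m=0$ then $Z_t(F)<0$ for all $t$, so $r\le0\le s$. If also $r=0$ then $F$ is a sheaf of finite length $s$.
\item[(b)] A pure object with $m=1$ is stable for every $t$. If its rank is $1$ it is of the form $L\otimes\I_\xi$.
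\item[(c)] $D$ preserves pure objects, and takes semistable objects of phase $\theta\in(0,1)$ to semistable objects of phase $1-\theta$; see \cite[\S2]{BM2} or \cite{Ma}.
\end{enumerate}

Let $\cM_t$ be the stack of $t$-semistable objects of $\cA$ of class
\[
v=(0,2,-1),
\]
which is the class of $(L\otimes\I_x)\oplus\cO[1]$. Since $Z_t(v)=1+2i$, a pure object of class $v$ is semistable if and only if
\begin{equation}\label{ss}
t\,r(B)-s(B)\le\tfrac12\quad\text{for all of its pure quotients $B$ with }m(B)=1.
\end{equation}
We call $t$ a \emph{wall} if $\cM_t$ contains a strictly semistable object. Such an object has exactly two stable factors. Their ranks are odd and opposite, so we may label them $A$ and $B$ with classes
\begin{equation}\label{AB}
\big(r,1,u-\tfrac12\big)\quad\text{and}\quad\big(-r,1,-u-\tfrac12\big),\qquad t=\frac ur,
\end{equation}
where $r,u$ are positive integers and $r$ is odd. In particular \emph{$1/4$ is not a wall}. Just above the wall, the stable objects are those stable at $t$ together with the nonsplit extensions $0\to A\to E\to B\to0$. Just below it the same holds with $A$ and $B$ exchanged.

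The inequality $\chi(B,B)\le2$ gives $r(2u+1)\le h+2$, so there are finitely many walls. Put
\[
t_k=\tfrac{g+1}4-k .
\]
The same inequality shows that the only walls with $t\ge t_1$ are $t_0$ and $t_1$, and that $r=1$ on both. If $t$ is not a wall then $\cM_t$ is a $\C^*$-gerbe over a smooth projective variety $M_t$ \cite{BM1}. For every $t$ it has a good moduli space \cite[\S7]{AHH}, and its closed points are the polystable objects.

For any $F\in D^b(S)$ set
\[
N(F):=\Lambda^2(F^\vee)\otimes L,\qquad \Alt(F):=H^1\big(S,N(F)\big)\ \subset\ \Hom(F,DF).
\]
We call the elements $\phi\in\Alt(F)$ \emph{alternating forms}. They are equal to their own duals $D\phi$ up to sign. From $2\Lambda^2=\otimes^2-\psi^2$, where $\psi^2$ is the Adams operation, we get
\begin{equation}\label{chiN}
\chi\big(N(F)\big)=\tfrac12hm^2+rs-2s+r .
\end{equation}

\begin{thm}\label{main}
For general $x\in S$, let $Y\subset M_{1/4}$ be the locus of objects which carry an alternating form with cone $\cO_x^{\oplus2}$. Then $Y$ is a smooth Fano variety of dimension $g-1$, obtained from $Y_1$ by standard flips. There are full and faithful embeddings $D^b(S^{[k]})\into D^b(Y)$ for $1\le k\le\frac{g-3}4$.
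\end{thm}

Here \emph{standard} is meant \'etale locally on the base of the flip; see \eqref{model}. Theorem \ref{main} contains Theorem \ref{A}.

\section{Alternating forms}\label{forms}

Fix any $t>0$ and $E\in\cM_t$. The group $H^i(N(E))$ is a summand of $\Ext^{i-1}(E,DE)$. Now $DE$ is semistable of larger phase than $E$, so $\Hom(DE,E)=0$. By Serre duality and \eqref{chiN},
\begin{equation}\label{amp}
H^i\big(N(E)\big)=0\ \text{ for }i\ne1,2,\qquad \chi\big(N(E)\big)=g+1 .
\end{equation}

\subsection{Nondegeneracy and uniqueness}

\begin{lem}\label{inj}
Suppose that $0\ne\phi\in\Alt(E)$. Then
\begin{enumerate}
\item[(i)] $\phi\colon E\to DE$ is injective in $\cA$, and its cokernel $Q$ is a sheaf of length $2$;
\item[(ii)] the support of $E$ is the whole of $S$;
\item[(iii)] $\Alt(E)=\C\phi$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The kernel $A$ and the image $B$ of $\phi$ are pure, being subobjects of $E$ and $DE$. If $A\ne0$ then $m(A)=m(B)=1$, and we have an exact sequence
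\[
0\To DB\To DE\To DA\To0 .
\]
Up to sign the composition $E\to DE\to DA$ is dual to $\phi|_A=0$. Hence $B\subset DB$, with quotient of class $(-2r(B),0,-2s(B))$. By (a) and \eqref{parity} we get $r(B)\ge1$ and $s(B)\le-\frac12$, contradicting \eqref{ss}. So $\phi$ is injective. Its cokernel has class $(0,0,2)$, and (a) applies.

(ii) Otherwise $E$ is a pure one-dimensional sheaf with $c_1=L$. Since $L$ generates $\Pic S$, near a general point of its support $E$ is isomorphic to $\cO/(f)$ for a local coordinate $f$. There $N(E)$ is the complex $f\colon\cO\to\cO$ in degrees $1$ and $2$, which has no cohomology in degree $1$. So $\phi$ vanishes near that point. But by (i) it is an isomorphism outside a finite set.

(iii) Suppose we had a pencil of forms $\phi_\lambda$, $\lambda\in\P^1$. By (i) the supports of their cokernels sweep out at most a curve. At a point $y$ off this curve, every $\phi_\lambda$ is an isomorphism between the cohomology groups of the derived fibres $E|_y$ and $DE|_y$. These are nonzero by (ii). So $\det\phi_\lambda|_y$ is a binary form of positive degree with no zeros, which is absurd.
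\end{proof}

Let $\cY_t\subset\cM_t$ be the closed substack on which $\Alt(E)\ne0$, with the following scheme structure. By \eqref{amp} and Lemma \ref{inj}, near one of its points the complexes $R\Gamma(N(E))$ are represented by a map $\cO\to\cO^{\oplus(g+2)}$. We take the zero scheme of this map. Thus a first order deformation of $E$ lies in $\cY_t$ exactly when $\phi$ extends over it, and the tangent space of $\cY_t$ at $E$ is the kernel of
\begin{equation}\label{mu}
\mu\colon\Ext^1(E,E)\To H^2\big(N(E)\big).
\end{equation}
Here $\mu$ is induced by the map $E\otimes E^\vee\to N(E)[1]$ through which endomorphisms act on $\phi$ as derivations.

\subsection{A bound on tangent spaces}

Define $\K\in D^b(S)$ by the exact triangle
\begin{equation}\label{K}
\K\To E\otimes E^\vee\To N(E)[1].
\end{equation}
Write $Q'=Q^\vee[2]$, which is again a sheaf of length $2$, and let $S^2Q'$ be its \emph{underived} symmetric square. This has length $3$ if $Q\cong\cO_y^{\oplus2}$ for some $y\in S$. Otherwise $Q'$ is cyclic and $S^2Q'$ has length $2$.

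\begin{prop}\label{tangent}
For $E\in\cY_t$ there is an exact sequence
\begin{equation}\label{obs}
\Alt(E)^\vee\To H^2(\K)\To H^0\big(S^2Q'\otimes L\big)\To0 .
\end{equation}
If $\cY_t$ has dimension at least $g$ at $E$, then it is smooth of dimension $g$ there. In that case $Q\cong\cO_y^{\oplus2}$ for some $y\in S$, and the first map of \eqref{obs} is injective.
\end{prop}

\begin{proof}
Represent $\phi^\vee$ by a map $U\to V$ of bounded complexes of vector bundles, where
\[
U\simeq(DE)^\vee=E\otimes L^{-1}[-1]\qquad\text{and}\qquad V\simeq E^\vee .
\]
Then $Q^\vee$ is the total complex of $U\to V$, with $U$ in degree zero. Therefore $\Sym^2(Q^\vee)$ is the total complex of
\[
\Sym^2U\To U\otimes V\To\Lambda^2V .
\]
Tensor this with $L[1]$. The first term becomes $\Lambda^2E\otimes L^{-1}[-1]=N(E)^\vee[-1]$. The second arrow becomes $e\otimes\eta\mapsto\phi(e)\wedge\eta$, which up to a nonzero scalar is the second arrow of \eqref{K}. We obtain an exact triangle
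\[
\Sym^2(Q^\vee)\otimes L[1]\To N(E)^\vee[-1]\To\K .
\]
The complex $\Sym^2(Q^\vee)$ has finite support, and its top cohomology sheaf is $S^2Q'$ in degree $4$. By Serre duality $H^1(N(E)^\vee)=\Alt(E)^\vee$ and $H^2(N(E)^\vee)=0$. Taking cohomology gives \eqref{obs}. In particular $h^2(\K)\le4$, by Lemma \ref{inj}(iii).

Next take cohomology of \eqref{K}. The map $\End E\to\Alt(E)$ is onto, since it takes the identity to a nonzero multiple of $\phi$. So by \eqref{amp}, $\K$ has cohomology only in degrees $0,1,2$, and
\[
h^0(\K)=\dim\End E-1,\qquad H^1(\K)=\ker\mu,\qquad\chi(\K)=(2-2g)+(g+1)=3-g .
\]
Therefore
\[
\dim\ker\mu-\dim\Aut E\ =\ g-4+h^2(\K)\ \le\ g .
\]
The left hand side is an upper bound for the dimension of $\cY_t$ at $E$, and is attained only if $\cY_t$ is smooth there. So if that dimension is at least $g$, then $\cY_t$ is smooth and $h^2(\K)=4$. The remaining claims follow from \eqref{obs}.
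\end{proof}

\subsection{Forms on a wall}

Now let $t$ be a wall and let $E=A\oplus B\in\cY_t$ be as in \eqref{AB}. Then
\[
\Alt(E)=\Alt(A)\oplus\Hom(A,DB)\oplus\Alt(B).
\]
The outer terms vanish, because nonzero forms on $E$ are injective. So $\phi$ consists of an injection $\iota\colon A\to DB$ and its dual, and each of these has a cokernel of length one.

The group $\Aut E=\C^*\times\C^*$ acts on $\ker\mu$ through the ratio of its two factors. The two nontrivial weight spaces are
\begin{align*}
T_+&=\ker\big(\Ext^1(B,A)\to H^2(N(B))\big),\\
T_-&=\ker\big(\Ext^1(A,B)\to H^2(N(A))\big).
\end{align*}
Put
\begin{equation}\label{ab}
a=\tfrac{h+r}2+(r-2)u,\qquad b=\tfrac{h-r}2+(r+2)u,\qquad\text{so that}\quad b-a=r(4t-1).
\end{equation}

\begin{lem}\label{ranks}
An extension of $B$ by $A$, or of $A$ by $B$, lies in $\cY_t$ if and only if its class lies in $T_+$, or in $T_-$, respectively. We always have $\dim T_+\ge a-1$. If $\cY_t$ has dimension $g$ at $E$ then $\dim T_+=a$ and $\dim T_-=b$.
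\end{lem}

\begin{proof}
Let $E_e$ be the extension with class $e\in\Ext^1(B,A)$. Then $N(E_e)$ is filtered by $N(B)$, $A^\vee\otimes B^\vee\otimes L$ and $N(A)$. The first and last of these have cohomology only in degree $2$. So $\Alt(E_e)$ is the kernel of the connecting map $\C\iota\to H^2(N(B))$, which takes $\iota$ to $\mu(e)$ up to a nonzero scalar. The other case is the same.

Riemann--Roch and \eqref{chiN} give
\begin{gather*}
\dim\Ext^1(B,A)=\dim\Ext^1(A,B)=h+2ru,\\
h^2(N(B))=\tfrac{h-r}2+(r+2)u+1,\qquad h^2(N(A))=\tfrac{h+r}2+(r-2)u+1 .
\end{gather*}
Hence $\dim T_+=a-1+c_+$ and $\dim T_-=b-1+c_-$, where $c_\pm$ are the dimensions of the cokernels of the two maps.

Let $\C^*$ act on $A$ and $B$ with weights $1$ and $-1$. This preserves $\phi$. Since $\Ext^2(A,B)=\Ext^2(B,A)=0$, the triangle \eqref{K} identifies the two cokernels with the weight $\pm2$ parts of $H^2(\K)$. If $\cY_t$ has dimension $g$ at $E$ then $Q$ is the sum of two copies of $\cO_y$, with weights $\pm1$. So $S^2Q'$ has weights $2,0,-2$, while $\Alt(E)$ has weight $0$. Now \eqref{obs} gives $c_+=c_-=1$.
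\end{proof}

\section{Crossing the walls}\label{walls}

We now decrease $t$ from $t_0$ to $1/4$. For $r=1$ and $t=t_k$, formula \eqref{ab} gives $a=k$. For $r\ge3$ it gives $a\ge2$. So at the walls we meet,
\begin{equation}\label{ineq}
(a,b)=(1,g-3)\ \text{ if }t=t_1,\qquad\text{and}\qquad b>a\ge2\ \text{ if }\tfrac14<t<t_1 .
\end{equation}

\begin{prop}\label{smooth}
For $\frac14\le t<t_0$ the stack $\cY_t$ is smooth and irreducible of dimension $g$. For $t_1<t<t_0$ its coarse space is the bundle over $S$ whose fibre at $x$ is $\P\big(H^0(L\otimes\I_x)^\vee\big)$.
\end{prop}

\begin{proof}
First take $t_1<t<t_0$ and $E\in\cY_t$. Suppose that $E$ is stable at $t_0$. Then it is stable for all larger $t$. This forces $\mathcal H^{-1}(E)=0$, since a subobject of negative rank destabilises $E$ for $t\gg0$. So $E$ is a torsion sheaf, contradicting Lemma \ref{inj}(ii). Hence $E$ is strictly semistable at $t_0$, and by (b) it is a nonsplit extension
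\begin{equation}\label{first}
0\To\cO[1]\To E\To L\otimes\I_x\To0 .
\end{equation}
Its class lies in $\Ext^2(L\otimes\I_x,\cO)=H^0(L\otimes\I_x)^\vee$.

Conversely, every such $E$ carries a form. Lifting its class to $H^0(L)^\vee$ embeds $E$ in an extension $\widetilde E$ of $L$ by $\cO[1]$, with quotient $\cO_x$. There is an exact triangle $\cO[-1]\to N(\widetilde E)\to L[-2]$. So $1\in H^0(\cO)$ defines a form on $\widetilde E$ which is nonzero at the generic point of $S$, and we restrict it to $E$. Note that the resulting cokernel $Q$ surjects onto $DE/D\widetilde E\cong\cO_x$.

The projective bundle in the statement, which has dimension $g+1$, therefore maps bijectively to the coarse space of $\cY_t$. So the stack $\cY_t$ has dimension $g$. It is smooth by Proposition \ref{tangent}, and hence the bijection is an isomorphism.

We proceed by descending induction. Let $t\le t_1$ be a wall, and let $\cY_\pm\subset\cY_t$ be the open substacks $\cY_{t\pm\epsilon}$. Assume the result for $\cY_+$, and let $\cY'$ be its closure. By Proposition \ref{tangent}, $\cY_t$ is smooth along $\cY'$, so $\cY'$ is a connected component. To see that $\cY'=\cY_t$ it is enough to show that it contains every polystable point. Stable points lie in $\cY_+$, so consider a point $A\oplus B$.

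If $t<t_1$ then $T_+\ne0$, by Lemma \ref{ranks} and \eqref{ineq}. This gives an object of $\cY_+$ which specialises to $A\oplus B$.

If $t=t_1$ then by (b) the points in question are the objects
\begin{equation}\label{nested}
(L\otimes\I_\eta)\oplus D(L\otimes\I_\xi),\qquad\xi\subset\eta,
\end{equation}
where $\xi$ and $\eta$ have lengths $1$ and $2$. They form a connected family, so we need only find one of them in $\cY'$. Choose general points $x,y\in S$, and take the extension \eqref{first} whose class is evaluation at $y$. It splits over $L\otimes\I_{\{x,y\}}$, so it is strictly semistable at $t_1$. Its polystable limit is the required point.

Finally $\cY_-$ is open in $\cY_t$. It is nonempty, because $T_-\ne0$ at any strictly polystable point. This completes the induction.
\end{proof}

On the smooth stack $\cY_t$ the spaces $\Alt(E)$ form a line bundle, so the cokernels $Q$ form a flat family. By Proposition \ref{tangent} the associated morphism to $\Sym^2S$ lands in the diagonal. We obtain compatible morphisms
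\[
\pi\colon\cY_t\To S,\qquad Q\cong\cO_{\pi(E)}^{\oplus2},
\]
which for $t>t_1$ recover the projection of Proposition \ref{smooth}.

We will also need the nested Hilbert schemes $S^{[k,k+1]}$ of pairs $\xi\subset\eta$ of lengths $k$ and $k+1$. They are smooth \cite{ES}, and map to $S$ by taking the support of $\I_\xi/\I_\eta$. From now on we fix a point $x\in S$ over which all of the maps $\pi$, and these maps for $k<g/4$, are smooth. There are only finitely many maps to consider, so a general $x$ will do.

For $t$ not a wall, let $Y(t)\subset M_t$ be the coarse space of $\pi^{-1}(x)$. It is smooth and projective of dimension $g-1$. We have $Y(t)=\P^{g-1}$ for $t_1<t<t_0$, and $Y(1/4)$ is the variety $Y$ of Theorem \ref{main}.

\begin{prop}\label{flips}
Let $t\in(\frac14,t_1]$ be a wall, and put $Y_\pm=Y(t\pm\epsilon)$.
\begin{enumerate}
\item[(i)] If $t=t_1$ then $Y_-=Y_1$. Otherwise $Y_+\dashrightarrow Y_-$ consists of disjoint standard flips, and is an isomorphism in codimension one.
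\item[(ii)] There is a full and faithful embedding $D^b(Y_+)\into D^b(Y_-)$.
\item[(iii)] If $t=t_k$ there is a full and faithful embedding $D^b(S^{[k]})\into D^b(Y_-)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\overline Y$ be the good moduli space of the smooth stack $\pi^{-1}(x)\subset\cY_t$, and let $W\subset\overline Y$ be the strictly semistable locus. The maps $Y_\pm\to\overline Y$ are isomorphisms away from $W$.

At a point $E=A\oplus B$ of $W$ the derivative of $\pi$ kills $T_\pm$, since $\Aut E$ acts trivially on $T_xS$. So the tangent space of $\pi^{-1}(x)$ is $T=T_0\oplus T_+\oplus T_-$, with weights $0,1,-1$. By Lemma \ref{ranks} the last two summands have dimensions $a$ and $b$. The slice theorem \cite[Theorems 1.2 and 4.12]{AHR} identifies $\pi^{-1}(x)$ with $[T/\Aut E]$, \'etale locally on good moduli spaces.

In this model the stable objects are the points whose components in $T_+$ and $T_-$ are both nonzero. A point with just one of them nonzero is a nonsplit extension. The order of its factors is determined by the sign of the one-parameter subgroup which degenerates it to a direct sum. So the objects stable at $t\pm\epsilon$ are the points with nonzero component in $T_\pm$. Hence $W$ is smooth, and \'etale locally on $\overline Y$ the map $Y_+\dashrightarrow Y_-$ is the product of $T_0$ with
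\begin{equation}\label{model}
\Tot\big(\cO_{\P^{a-1}}(-1)^{\oplus b}\big)\ \dashrightarrow\ \Tot\big(\cO_{\P^{b-1}}(-1)^{\oplus a}\big).
\end{equation}
The exceptional loci have codimensions $b$ and $a$, which are at least $2$ if $t<t_1$.

When $a\le b$, pulling up to the common blow up in \eqref{model} and pushing down is full and faithful \cite[Theorem 3.6]{BO}. The corresponding functor $D^b(Y_+)\to D^b(Y_-)$ is linear over $\overline Y$, so we may check \'etale locally on $\overline Y$ that its unit of adjunction is an isomorphism. With \eqref{ineq} this proves (ii).

Now take $t=t_k$, and let $W_k\subset W$ be the open and closed subset on which $r=1$. By (b) its points are the objects \eqref{nested}, where now $\xi$ has length $k$ and $\I_\xi/\I_\eta\cong\cO_x$. So the fibre of $S^{[k,k+1]}$ over $x$ maps bijectively to $W_k$. Both are smooth, so this map is an isomorphism. The projection $W_k\to S^{[k]}$ has projective spaces as fibres, and is an isomorphism where $x\notin\xi$. It is therefore a birational morphism of smooth projective varieties, and pullback embeds $D^b(S^{[k]})$ in $D^b(W_k)$.

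Over $W_k$ the exceptional locus in $Y_-$ is the $\P^{b-1}$-bundle $\P(T_-)$, and its normal bundle restricts to $\cO(-1)^{\oplus a}$ on the fibres. Since $a<b$, pulling up to this bundle and pushing into $Y_-$ is full and faithful, by the blow up formula if $a=1$ and by \cite[Theorem A]{BFR} otherwise. This proves (iii).

Finally let $t=t_1$. Then $a=1$, so \eqref{model} shows that $Y_-$ is the blow up of $Y_+=\P^{g-1}$ along $W=W_1\cong\Bl_xS$. We saw in the proof of Proposition \ref{smooth} that $W$ contains the class of evaluation at a general point $y$. So $W$ is the surface \eqref{proj}, which finishes the proof of (i).
\end{proof}

\section{Fano side}

By Proposition \ref{flips}, $Y$ is smooth, irreducible and isomorphic to $Y_1$ in codimension one. Its derived category contains $D^b(S^{[k]})$ whenever $k\ge1$ and $t_k>1/4$, that is, for $1\le k\le\frac{g-3}4$. The following completes the proof of Theorem \ref{main}.

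\begin{prop}
The class $-K_Y$ is ample.
\end{prop}

\begin{proof}
Let $\cE$ be a family of objects of class $v$ over a smooth projective base. Bayer and Macr\`i associate to it a determinantal $\mathbb Q$-divisor class $\ell$, which is unchanged if we twist $\cE$ by a line bundle from the base. Its degree on a curve $C$ is a fixed positive multiple of $\operatorname{Im}\big(-Z_{1/4}(F)/Z_{1/4}(v)\big)$, where $F=Rp_{S*}(\cE|_{C\times S})$. We normalise it so that
\begin{equation}\label{ell}
\ell\cdot C=\tfrac12r(F)-2s(F)-m(F).
\end{equation}
Since $1/4$ is not a wall, the resulting class on $M_{1/4}$ is ample \cite[Theorems 1.3 and 4.1]{BM1}. So it is enough to show that $-K_Y=2\ell|_Y$.

The varieties $Y$ and $Y_1$ parametrise the same objects outside subsets of codimension at least two. We may therefore check this equality on $Y_1$, where it suffices to compare degrees on two curves. The first is a general line in $\P^{g-1}$. The second is a line in a fibre $\P(T_-)$ of $\Gamma$. Each carries a family
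\[
0\To B\boxtimes\cO_{\P^1}(1)\To\cE\To A\boxtimes\cO_{\P^1}\To0
\]
with $A,B$ as in \eqref{AB} and $r=1$, where $u=t_0$ for the first and $u=t_1$ for the second. So $F$ has class $v+(-1,1,-u-\frac12)$, and \eqref{ell} gives
\[
2\ell\cdot C=4u-1 .
\]
This equals $g$ on the first curve and $g-4$ on the second, in agreement with \eqref{antican}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $S$ have Picard rank one and genus $g$. If $g\ge4$ we apply Theorem \ref{A} when $g\equiv3\pmod4$, and \cite[Theorem A]{Ar} otherwise. If $g=3$ then $S$ is a quartic in a hyperplane of $\P^4$, and $\Bl_S\P^4$ is Fano. If $g=2$ then $S$ is the preimage of a plane in a smooth double cover of $\P^4$ branched along a sextic. The blow up of this fourfold along $S$ is Fano.

For the second statement, the geometric generic member of the moduli space over $\mathbb Q$ has Picard rank one. After embedding its field of definition in $\C$, it has a host and a Fourier--Mukai kernel inducing the embedding. Spread these out over a variety dominating the moduli space. On a dense open subset the hosts remain smooth and Fano, and the unit of adjunction of the kernel remains an isomorphism. The image of this subset contains a dense open subset of the moduli space.
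\end{proof}

\begin{rem}\label{limits}
The assumption on $\Pic S$ is used essentially in Lemma \ref{inj}, and in the fact that objects on a wall have only two stable factors. If $L$ has a decomposition $L=C_1+2C_2$ into effective classes, then an object of class $v$ can have a self-dual quotient supported on $C_2$. A form on such a quotient pulls back to a degenerate form on the object, and the arguments above do not apply.
\end{rem}

\end{document}
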